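\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{>0}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ua}{\underline{a}}

\title{A short proof of the rigidity of Pham-Brieskorn surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta and Pal determined which of the surfaces $B_{(a,b,c)}=k[X,Y,Z]/(X^a+Y^b+Z^c)$ are rigid over an algebraically closed field $k$ of characteristic $p\geq 0$, apart from the family $(2,2m,2p^e)$. In this paper we give a short, self-contained proof of their theorems on rigidity and stable rigidity, over an arbitrary field. The method is to compare degrees in a polynomial ring $K[t]$, using derivations which need not be $K$-linear. The same proof settles the remaining family, and it yields stable rigidity in place of rigidity whenever $p$ divides $abc$.

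\smallskip
\noindent
{\bf Keywords.} Pham-Brieskorn surface, exponential map, derivation, rigidity, stable rigidity.
\end{abstract}

\section{Introduction}

We fix a field $k$ of characteristic $p\geq 0$; if $p=0$, then $p$ divides no positive integer. Rings are commutative and have an identity. The notation $A^{[N]}$ stands for a polynomial ring in $N$ variables over $A$, and the letters $X,Y,Z,T,U,V,X_i$ are reserved for indeterminates.

We call a $k$-algebra $A$ {\it rigid} when its only exponential map (see subsection \ref{exp}) is the trivial one. We call it {\it stably rigid} when, for all $N\geq 0$, each exponential map on $A^{[N]}$ fixes every element of $A$. The case $N=0$ of the second condition is the first.

For $n\geq 3$ and $\ua=(a_1,\dots,a_n)\in\N^n$, the {\it Pham-Brieskorn ring} with exponents $\ua$ is
$$
B_{\ua}:=\frac{k[X_1,\dots,X_n]}{(X_1^{a_1}+\dots+X_n^{a_n})}.
$$
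In characteristic zero, the rigidity question for these rings was answered for surfaces by Kaliman and Zaidenberg \cite[Lemma 4]{KZ} (see also \cite[Theorem 7.1]{FM}) and for threefolds by Chitayat and Dubouloz \cite{CD}; a survey is given in \cite{Ch}. In positive characteristic, the rigidity of certain surfaces of this type enters Gupta's negative solution of the Zariski Cancellation Problem \cite{G}. This led Gupta and Pal \cite{GP} to study the question over all fields. Following them, we define three subsets of $\N^n$:
\begin{flushleft}
$F_n:=\{\ua \mid p\nmid \gcd(a_1,\dots,a_n)\}$,\\
$T_n:=\{\ua \mid \text{some entry is } 1, \text{ or two entries are } 2\}$,\\
$R_n:=\{\ua \mid \text{some entry is } 1, \text{ or some entry is a power of } p \text{ dividing another entry}\}$.
\end{flushleft}
We prove the following two theorems.

\medskip
\noindent
\textbf{Theorem A.} (Stable rigidity, Section \ref{SA})

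\noindent
Let $(a,b,c)\in F_3\setminus(R_3\cup T_3)$. If $p\mid abc$ or $\frac1a+\frac1b+\frac1c\leq 1$, then $B_{(a,b,c)}$ is stably rigid.

\medskip
\noindent
\textbf{Theorem B.} (Rigidity, Section \ref{SB})

\noindent
Let $n\geq 3$ and $\ua\in\N^n$.
\begin{enumerate}[\rm(i)]
\item If $\ua\in R_n$, then $B_{\ua}$ is not rigid.
\item If $\ua\in T_n$ and $-1$ is a square in $k$, then $B_{\ua}$ is not rigid.
\item If $\ua\notin F_n$, then $B_{\ua}$ is not rigid.
\item If $(a,b,c)\in F_3\setminus(R_3\cup T_3)$, then $B_{(a,b,c)}$ is rigid.
\end{enumerate}

These statements contain Theorems A and B of \cite{GP}. The main assertion is Theorem B(iv), which is proved there for triples outside the set
$$
S_3:=\{(2,2m,2p^e)\mid m>1,\ e\geq 1,\ p\nmid 2m\}.
$$
Stable rigidity is proved there when the reciprocals of the prime-to-$p$ parts of $a,b,c$ have sum at most $1$ (Corollary \ref{GPA} below).

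The proof of (iv) in \cite{GP} is a long case analysis. It uses the Abhyankar-Moh Epimorphism Theorem, Asanuma's results on forms of the affine line, the specialization of exponential maps to fibres, their restriction to subrings, and the rigidity of a second family of surfaces. None of these is needed here. We use only three standard lemmas, whose short proofs are recalled in Section \ref{prelim}.

As in the characteristic zero arguments of \cite{KZ} and \cite[Section 3]{CM}, we regard the coordinate functions as polynomials in one variable $t$ over the field $K$ of invariants. In positive characteristic, differentiating the equation with respect to $t$ may give no information. The point of our proof is that one can also differentiate the {\it coefficients}, and that this does not raise degrees either (Lemma \ref{der}). This quickly disposes of all triples with $p\mid abc$. When $p\nmid abc$, the Mason-Stothers inequality leaves only $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. We treat these together in Section \ref{aux}, adapting an idea of Freudenburg and Moser-Jauslin \cite{FM}. Section \ref{app} contains two consequences.

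\section{Preliminaries}\label{prelim}

\subsection{Exponential maps}\label{exp}

An {\it exponential map} on a $k$-algebra $A$ is a $k$-algebra homomorphism
$$
\phi=\phi_U:A\to A[U],\qquad \phi_U(g)=\sum_{i\geq 0}\phi^{(i)}(g)U^i,
$$
such that $\phi^{(0)}$ is the identity and $\phi_V\phi_U=\phi_{U+V}$, where $\phi_V(U)=U$. Its ring of invariants is $A^{\phi}:=\{g\in A\mid \phi(g)=g\}$, and $\phi$ is {\it trivial} if $A^\phi=A$. We put $\deg_\phi g:=\deg_U\phi_U(g)$. The following fact is well known (cf. \cite[Section 2]{CML}, \cite{Cr}).

\begin{lem}\label{slice}
Let $\phi$ be a non-trivial exponential map on a $k$-domain $A$. Let $S=A^\phi\setminus\{0\}$ and $K=\Frac(A^\phi)$, and let $t\in A$ be any element of least positive $\phi$-degree. Then $S^{-1}A=K[t]=K^{[1]}$ and $A\cap K=A^\phi$.
\end{lem}
\begin{proof}
Extend $\phi$ to $R=S^{-1}A$ by $\phi(g/s)=\phi(g)/s$. Then $R^\phi=K$, so $A\cap K=A^\phi$. The identity $\phi_V\phi_U(t)=\phi_{U+V}(t)$ shows that the leading coefficient of $\phi_U(t)$ is invariant, hence a unit of $R$. For non-zero $g\in R$ we can therefore divide in $R[U]$:
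$$
\phi_U(g)=Q(U)\phi_U(t)+P(U),\qquad \deg_UP<\deg_\phi t.
$$
Applying $\phi_V$, or substituting $U+V$ for $U$, gives two divisions of $\phi_{U+V}(g)$ by $\phi_{U+V}(t)$ in $R[V][U]$. Their quotients and remainders agree, and setting $U=0$ gives $\phi_V(Q(0))=Q(V)$ and $\phi_V(P(0))=P(V)$. Thus $g=Q(0)t+P(0)$, where $\deg_\phi Q(0)<\deg_\phi g$ and, by the choice of $t$, $P(0)\in K$. By induction $R=K[t]$. Finally, a polynomial of degree $d$ in $t$ has $\phi$-degree $d\deg_\phi t$, so $t$ is transcendental over $K$.
\end{proof}

From now on, $\deg$ without a subscript is the degree in $t$, and $u'$ means $du/dt$.

\subsection{Homogenization}

We call the degrees of a grading {\it weights}, and write $\wt(g)$ for the largest weight occurring in $g\neq 0$. An exponential map on a $\Z$-graded $k$-algebra $A$ is {\it homogeneous} if it is a graded homomorphism $A\to A[U]$ for some rational weight of $U$. The next lemma is the graded case of a result of Derksen, Hadas and Makar-Limanov (\cite{DHM}, \cite[Theorem 2.6]{Cr}). It is used only in Section \ref{aux}.

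\begin{lem}\label{hom}
A finitely generated $\Z$-graded $k$-domain $A$ which is not rigid has a non-trivial homogeneous exponential map.
\end{lem}
\begin{proof}
Let $\phi$ be a non-trivial exponential map and let $g_1,\dots,g_r$ be homogeneous generators of $A$. Give $U$ and $V$ the weight
$$
\min\Big\{\frac{\wt(g_j)-\wt(\phi^{(i)}(g_j))}{i}\ \Big|\ i\geq 1,\ 1\leq j\leq r,\ \phi^{(i)}(g_j)\neq 0\Big\}.
$$
Then $\phi$ does not raise weights. For homogeneous $g$, let $\widehat\phi(g)$ be the component of $\phi(g)$ of weight $\wt(g)$, and extend $\widehat\phi$ linearly. Taking components of top weight in the identities which define an exponential map, we see that $\widehat\phi$ satisfies them too. It is homogeneous by construction, and it moves any $g_j$ at which the minimum is attained.
\end{proof}

\subsection{A known inequality}

We need the following form of the Mason-Stothers theorem (\cite{Ma}, \cite{St}).

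\begin{lem}\label{mason}
Let $K$ be a field of characteristic $p$ and let $u,v,w\in K[t]$ be non-zero, pairwise coprime and not all constant. If $u^l+v^m+w^n=0$ with $l,m,n\in\N$ and $p\nmid lmn$, then
$$
\max\{l\deg u,\ m\deg v,\ n\deg w\}<\deg u+\deg v+\deg w.
$$
\end{lem}
\begin{proof}
If $u'=v'=w'=0$, then $p>0$ and $u,v,w\in K[t^p]$, and replacing $t^p$ by $t$ divides all degrees by $p$. So we may assume that, say, $u'\neq 0$. Put $f=u^l$, $g=v^m$, $h=w^n$ and
$$
W:=fg'-f'g=gh'-g'h=hf'-h'f.
$$
Then $W\neq 0$, for otherwise $f$ would divide $f'\neq 0$. Since $u^{l-1}v^{m-1}w^{n-1}$ divides $W$ and $\deg W<l\deg u+m\deg v$, we get $n\deg w<\deg u+\deg v+\deg w$. The other two expressions for $W$ give the other two bounds.
\end{proof}

\section{Theorem A: Stable Rigidity}\label{SA}

We begin with the observation which handles exponents divisible by $p$. The derivations in it are not required to vanish on $K$.

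\begin{lem}\label{der}
Let $K$ be a field and $u\in K[t]$. Suppose that $D(u)\neq 0$ for some derivation $D$ of the ring $K[t]$. Then there is a derivation $\delta$ of $K[t]$ such that
$$
\delta(u)\neq 0\quad\text{and}\quad \deg\delta(g)\leq\deg g\ \text{ for all } g\in K[t].
$$
\end{lem}
\begin{proof}
For $\lambda\in K$ write $D(\lambda)=\sum_{i\geq 0}\delta_i(\lambda)t^i$ with $\delta_i(\lambda)\in K$. Each $\delta_i$ is a derivation of $K$; extend it to $K[t]$ by $\delta_i(t)=0$. None of $d/dt,\delta_0,\delta_1,\dots$ raises degrees. One of them does not kill $u$, because $D(u)$ is the finite sum $u'D(t)+\sum_i\delta_i(u)t^i$.
\end{proof}

For the rest of this section and in the next, let $(a,b,c)\in F_3$ and write $B:=B_{(a,b,c)}=k[x,y,z]$, so that
\begin{equation}\label{rel}
x^a+y^b+z^c=0.
\end{equation}
The ring $B$ is a domain: if, say, $p\nmid a$, then $X^a+Y^b$ is square-free and Eisenstein's criterion applies. Moreover $B$ is free over $k[x,y]=k^{[2]}$, with basis $1,z,\dots,z^{c-1}$.

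\begin{lem}\label{setup}
Let $\phi$ be a non-trivial exponential map on $A=B^{[N]}$, and let $K[t]=S^{-1}A$ be as in Lemma \ref{slice}. Then $x,y,z$ are pairwise coprime in $K[t]$, and every derivation of $B$ extends to $K[t]$.
\end{lem}
\begin{proof}
As $A$ is free over $k[x,y]$, we have $xA\cap yA=xyA$. This equality survives localization, so $x$ and $y$ are coprime in $K[t]$. The other pairs are symmetric. Derivations extend to polynomial rings and to localizations.
\end{proof}

We can now prove Theorem A. Case I below is the usual argument (cf. \cite{KZ}, \cite{FM}, \cite{GP}). For $N=0$, the invariance of $z$ in Case III was obtained in \cite[Section 5]{GP} from the non-normality of $B$.

\begin{thm}\label{A}
Let $(a,b,c)\in F_3\setminus(R_3\cup T_3)$, and suppose that $p\mid abc$ or $\frac1a+\frac1b+\frac1c\leq 1$. Then $B$ is stably rigid.
\end{thm}
\begin{proof}
Let $\phi$ be a non-trivial exponential map on $A=B^{[N]}$, and work in $K[t]$ as in Lemma \ref{setup}. Since $A\cap K=A^\phi$, we must show that $x,y,z\in K$. Suppose not. Then by (\ref{rel}) at most one of $x,y,z$ lies in $K$.

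\medskip
\noindent
{\bf Case I:} $p$ divides none of $a,b,c$.

Put $\sigma=\deg x+\deg y+\deg z$. By Lemma \ref{mason}, $\deg x<\sigma/a$, $\deg y<\sigma/b$ and $\deg z<\sigma/c$. Adding these gives $\sigma<\sigma$, a contradiction.

\medskip
\noindent
{\bf Case II:} $p$ divides exactly one of $a,b,c$, say $c$.

The derivation $by^{b-1}\partial_x-ax^{a-1}\partial_y$ of $B$ does not kill $x$. By Lemma \ref{der} there is a derivation $\delta$ of $K[t]$ which does not raise degrees and has $\delta(x)\neq 0$. Applying it to (\ref{rel}), we get
$$
by^{b-1}\delta(y)=-ax^{a-1}\delta(x)\neq 0.
$$
By coprimality, $x^{a-1}$ divides $\delta(y)$ and $y^{b-1}$ divides $\delta(x)$. Hence
\begin{equation}\label{ineq}
(a-1)\deg x\leq\deg y\quad\text{and}\quad (b-1)\deg y\leq\deg x.
\end{equation}
Since $(a,b,c)\notin T_3$, we have $(a-1)(b-1)>1$. So $x,y\in K$, a contradiction.

\medskip
\noindent
{\bf Case III:} $p$ divides exactly two of $a,b,c$, say $a$ and $b$.

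Write $a=mq$ and $b=nq$, where $q$ is the largest power of $p$ dividing both. By symmetry we may assume $p\nmid m$. Since $(a,b,c)\notin R_3$, we have $m,n,c\geq 2$. Put $h=x^m+y^n$, so that $h^q=-z^c\neq 0$. As $p\mid a$, $D=\partial_x$ is a derivation of $B$; extend it to $K[t]$.

Suppose that $h$ has an irreducible factor $\pi$ in $K[t]$. Then $\pi\mid z$. As $\gcd(q,c)=1$, the multiplicity of $\pi$ in $h$ is divisible by $c$. Thus $\pi^2\mid h$, and so $\pi$ divides $D(h)=mx^{m-1}$. This is impossible, because $x$ and $z$ are coprime. Therefore $h\in K\setminus\{0\}$. It follows that $z\in K$, and so $x\notin K$.

If $p\nmid n$, then Lemma \ref{mason}, applied to $x^m+y^n+(-h)^1=0$, gives the absurd inequality $2\max\{\deg x,\deg y\}<\deg x+\deg y$. If $p\mid n$, then, as $D(x)=1$, we may take $\delta$ as in Lemma \ref{der} with $\delta(x)\neq 0$. Now $0\neq mx^{m-1}\delta(x)=\delta(h)\in K$, which contradicts $x\notin K$.
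\end{proof}

In particular we recover \cite[Theorem A]{GP}, where the factors $p^r,p^e$ are to be read as $1$ if $p=0$.

\begin{cor}\label{GPA}
Let $a,s_2,s_3\in\N$ satisfy $p\nmid as_2s_3$ and $\frac1a+\frac1{s_2}+\frac1{s_3}\leq 1$. Then $B_{(a,s_2p^r,s_3p^e)}$ is stably rigid for all $r,e\geq 0$.
\end{cor}
\begin{proof}
The integers $a,s_2,s_3$ are at least $2$ and not divisible by $p$, so the triple of exponents lies in $F_3\setminus R_3$. The reciprocals of its entries have sum at most $1$. Hence it is not in $T_3$, and Theorem \ref{A} applies.
\end{proof}

\section{An Auxiliary Result on Rigidity}\label{aux}

The triples which Theorem \ref{A} leaves out are covered by the next proposition. The bound $\deg z\leq 1$ in its proof is the analogue, for exponential maps, of the relation $D^2z=0$ for homogeneous locally nilpotent derivations in \cite{FM} (see also \cite[Corollary 6.3]{DFM}).

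\begin{prop}\label{coprime}
If $(a,b,c)\notin T_3$, $p\nmid abc$ and $\gcd(ab,c)=1$, then $B$ is rigid.
\end{prop}
\begin{proof}
Grade $B$ by $\wt(x)=bc$, $\wt(y)=ac$ and $\wt(z)=ab$. In the decomposition $B=\bigoplus_{i=0}^{c-1}k[x,y]z^i$, the weights in the $i$-th summand are congruent to $iab$ modulo $c$. These $c$ residues are distinct, so every homogeneous element lies in $k[x,y]$ or in $zB$.

Suppose that $B$ is not rigid. By Lemma \ref{hom} it has a non-trivial homogeneous exponential map $\phi$. Each $\phi^{(i)}$ shifts all weights by the same amount, so the $\phi$-degree of an element is the largest $\phi$-degree of its homogeneous components. Hence $B^\phi$ is spanned by homogeneous elements, and the element $t$ of Lemma \ref{slice} can be chosen homogeneous.

If $\deg z\geq 2$, then $z$ divides neither $t$ nor any non-zero invariant. So $t$ and all homogeneous invariants lie in $k[x,y]$, and $z\in K[t]\subseteq k(x,y)$. This is false, as $1$ and $z$ are linearly independent over $k[x,y]$. Thus $\deg z\leq 1$.

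By Lemmas \ref{setup} and \ref{mason}, both $a\deg x$ and $b\deg y$ are now at most $\deg x+\deg y$. These are the inequalities (\ref{ineq}), and as before they force $x,y\in K$. Then $z\in K$ as well and $\phi$ is trivial, a contradiction.
\end{proof}

\section{Theorem B: Rigidity}\label{SB}

\subsection{Proof of parts (i), (ii) and (iii)}

In each case we exhibit a non-trivial exponential map. The first two constructions are the standard ones, as in \cite{GP}. Small letters denote images in $B_{\ua}$.

\begin{enumerate}[\rm(i)]
\item After renumbering, $a_2=sa_1$, where $a_1$ is $1$ or a power of $p$. Put $Y=X_1+X_2^s$. In the coordinates $Y,X_2,\dots,X_n$ the defining polynomial is $Y^{a_1}+\sum_{i\geq 3}X_i^{a_i}$, which does not involve $X_2$. So the translation $X_2\mapsto X_2+U$ in these coordinates induces a non-trivial exponential map.

\item By (i) we may assume that $a_1=a_2=2$ and $p\neq 2$. A linear change of coordinates turns the defining polynomial into $YZ+\sum_{i\geq 3}X_i^{a_i}$, and then $B_{\ua}\subseteq B_{\ua}[y^{-1}]=k[y^{\pm1},x_3,\dots,x_n]$. On the larger ring consider the exponential map which sends $x_3$ to $x_3+yU$ and fixes the other variables. It sends $z$ to $z-\big((x_3+yU)^{a_3}-x_3^{a_3}\big)/y\in B_{\ua}[U]$, so it restricts to $B_{\ua}$.

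\item Let $q\geq 2$ be the largest power of $p$ dividing all the $a_i$. The defining polynomial is $G^q$, where $G=\sum_iX_i^{a_i/q}$. Put $G_i=\partial G/\partial X_i$; after renumbering, $G_1\neq 0$. The derivation $G^{q-1}(G_1\partial_{X_2}-G_2\partial_{X_1})$ kills $G$, so it induces a derivation $D$ of $B_{\ua}$. We have $D(x_2)\neq 0$, since $G\nmid G_1$. For $f,g\in B_{\ua}$, both $D(f)D(g)$ and $D^2(f)$ are multiples of the image of $G^{2q-2}$, which is zero. Hence $f\mapsto f+D(f)U$ is a non-trivial exponential map. \qed
\end{enumerate}

\subsection{Proof of part (iv)}

\begin{thm}\label{main}
For every $(a,b,c)\in F_3\setminus(R_3\cup T_3)$, the ring $B_{(a,b,c)}$ is rigid.
\end{thm}
\begin{proof}
By Theorem \ref{A} we may assume that $p\nmid abc$ and $\frac1a+\frac1b+\frac1c>1$. Since $(a,b,c)\notin T_3$, up to order it is $(3,3,2)$, $(2,4,3)$ or $(2,3,5)$. In each of these the last entry is coprime to the other two, so Proposition \ref{coprime} applies.
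\end{proof}

\section{Applications}\label{app}

Since the set $S_3$ is no longer excluded, the four parts of Theorem B give a complete classification over any field containing $\sqrt{-1}$.

\begin{cor}
Suppose that $-1$ is a square in $k$. Then $B_{(a,b,c)}$ is rigid if and only if $(a,b,c)\in F_3\setminus(R_3\cup T_3)$.
\end{cor}

Finally, we return to the threefolds which arise in \cite{G}. The case $N=0$ of the next statement is in \cite[Section 6]{GP}. With Theorem A, the same reduction works for every $N$.

\begin{cor}
Let $p>0$ and let $m,n,q,r,e\in\N$ satisfy $m,q\geq 2$, $p\nmid mq$ and $e>r$. Put
$$
C=\frac{k[X,Y,Z,T]}{(X^mY^n+T^{qp^r}+Z^{p^e})}
$$
and let $y$ be the image of $Y$. Then, for all $N\geq 0$, an exponential map on $C^{[N]}$ which fixes $y$ fixes every element of $C$.
\end{cor}
\begin{proof}
Let $L$ be an algebraic closure of $k(y)$. As $C$ is free over $k[y]$, the ring $C^{[N]}$ embeds in $(C\otimes_{k[y]}L)^{[N]}$, and the given map extends to an exponential map of this $L$-algebra. Rescaling $X$ identifies $C\otimes_{k[y]}L$ with the ring $B_{(m,qp^r,p^e)}$ over $L$. The triple $(m,qp^r,p^e)$ lies in $F_3\setminus(R_3\cup T_3)$, so this ring is stably rigid by Theorem \ref{A}.
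\end{proof}

\end{document}
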